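\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\UU}{\mathbb U}
\newcommand{\DD}{\mathbb D}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\BB}{\mathbb B}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\var}{var}

\title{Nematic liquid crystals in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the simplified Ericksen--Leslie model in an arbitrary open subset of $\R^3$, with time-independent Dirichlet data for the director. For data in scaling invariant classes we construct local solutions, and global ones under a smallness condition whose constant does not depend on the set. Neumann conditions are covered on every bounded domain with $H^1\subset L^6$. On Lipschitz domains we recover the $L^3_\sigma\times W^{1,3}$ theory of Choudhury, Hussein, and Tolksdorf, extend it to non-constant boundary data, and make its uniqueness statement unconditional.
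\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the flow of a nematic liquid crystal in an open set $\Omega\subset\R^3$ whose boundary has no regularity. With all physical constants set to one, the simplified Ericksen--Leslie model reads
\begin{equation}\label{eq:EL}
\left\{\begin{aligned}
\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla\pi&=-\dv([\nabla d]^\top\nabla d),\\
\partial_td+(u\cdot\nabla)d&=\Delta d+|\nabla d|^2d,\\
\dv u=0,\qquad |d|&=1
\end{aligned}\right.
\qquad\text{in }(0,T)\times\Omega .
\end{equation}
The unknowns are the velocity $u$, the pressure $\pi$, and the director $d$. The initial values are $u(0)=a$ and $d(0)=b$, where $|b|=1$. On $\partial\Omega$ we require $u=0$, together with either the Dirichlet condition $d=b$ or the Neumann condition $\partial_nd=0$.

The model goes back to Ericksen \cite{Eri} and Leslie \cite{Les}, and its analysis to Lin and Liu \cite{LL}. Strong solutions in bounded smooth domains were obtained in \cite{LW,HNPS}. In the whole space, Wang \cite{Wang} reached small data in $BMO^{-1}\times BMO$, and the half space is treated in \cite{KLLT}. The work closest to ours is that of Choudhury, Hussein, and Tolksdorf \cite{CHT}. On a bounded Lipschitz domain they solve \eqref{eq:EL} for $a\in L^p_\sigma$ and $b\in W^{1,p}$, $3\le p<3+\varepsilon$, locally in time, and globally for small data. Their Dirichlet datum is a constant vector, and for $p=3$ their uniqueness statement needs an extra condition at $t=0$. The theory on Lipschitz domains has advanced since then, see \cite{Shen26} for the Stokes operator and \cite{Gau} for the Boussinesq system. However, we know of no well-posedness result for \eqref{eq:EL} on rougher domains. The Navier--Stokes equations alone have long been solved in arbitrary domains \cite{Sohr,Mon06,HK,FS}.

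The director is the obstacle. The iteration in \cite{CHT} keeps $\nabla d$ in $L^q$ for some $q>3$. On a general domain even smooth small data can lead to $\nabla d\notin L^3$ (Proposition~\ref{prop:spine}), and only the $L^2$-theory of the Stokes operator is at hand. We therefore proceed differently, in three steps.

First, we measure $|\nabla d|^2$ in a Kato class, that is, by the supremum of its potential. This norm can be estimated by integration by parts on any open set, and it makes $\nabla d$ a multiplier from $H^1_0$ to $L^2$. The multiplier property is classical, see \cite{AS}. The use of such norms for quadratic gradient terms is related to the Carleson measure estimates of \cite{KT,Wang} and to the martingale estimates of \cite{Tha,Tev}.

Second, we use the identity behind the energy law of \cite{LL}: for solutions,
\[
\dv([\nabla d]^\top\nabla d)=[\nabla d]^\top\big(\partial_td+(u\cdot\nabla)d\big)+\tfrac12\nabla|\nabla d|^2 .
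\]
If $\partial_td$ is square integrable, the multiplier property puts the first term on the right into $H^{-1}$. The second term is absorbed by the pressure.

Third, we obtain the required control of $\partial_td$ from H\"older regularity in time, which holds for every self-adjoint operator. Thus the boundary conditions force no loss of derivatives, since the missing spatial regularity is replaced by regularity in time.

Informally, the result is as follows. Let $\Omega$ be \emph{any} open set, let $A$ be the Stokes operator, let $a\in\dom(A^{1/4})$, and let $\nabla b$ belong to the Lorentz space $L^{3,1}(\R^3)$. Then the Dirichlet problem has a local solution. It is global if
\[
\|A^{1/4}a\|_{L^2}+\|\nabla b\|_{L^{3,1}}\le\varepsilon ,
\]
where $\varepsilon>0$ is an \emph{absolute} constant. The actual hypothesis is weaker. It allows some discontinuous directors, and on Lipschitz domains it is met by all data in $L^3_\sigma\times W^{1,3}$.

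Section~\ref{sec:prelim} collects the linear tools and Section~\ref{sec:main} states the results. The solution is constructed in Section~\ref{sec:proof}. Section~\ref{sec:data} verifies the hypothesis for concrete data, and Section~\ref{sec:lip} deals with Lipschitz domains. Section~\ref{sec:concl} contains a counterexample and describes what is left open.

\section{Preliminaries}\label{sec:prelim}

We treat two cases simultaneously.
\begin{itemize}
\item[(D)] $\Omega\subset\R^3$ is any non-empty open set, $V:=H^1_0(\Omega)$, and $b:\overline\Omega\to\mathbb S^2$ is a Borel map.
\item[(N)] $\Omega\subset\R^3$ is a bounded domain with $H^1(\Omega)\subset L^6(\Omega)$, $V:=H^1(\Omega)$, and $b:\Omega\to\mathbb S^2$ is measurable.
\end{itemize}
Case (N) includes all bounded John domains and all bounded domains with the cone property. Implicit constants in $\lesssim$ are absolute in case (D). They may depend on $\Omega$ in case (N), and whenever $\Omega$ is assumed to be Lipschitz. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\BB(x,r)$ for balls, and we do not indicate the number of components of a function.

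Let $L^p_\sigma$ and $H^1_{0,\sigma}$ be the closures of the solenoidal test fields $C^\infty_{c,\sigma}(\Omega)$ in $L^p$ and $H^1$. The Dirichlet integral on $H^1_{0,\sigma}$ and on $V$ defines non-negative self-adjoint operators $A$ in $L^2_\sigma$ and $B$ in $L^2$. For any such operator $L$, let $H^L_j$ be the Hilbert scale with norms $\|(1+L)^{j/2}\cdot\|_2$. Thus $H^A_1=H^1_{0,\sigma}$ and $H^B_1=V$. A vector field that acts continuously on $H^1_{0,\sigma}$ is regarded as an element of $H^A_{-1}$. This replaces the Helmholtz projection.

In case (N) the embedding $H^1\subset L^2$ is compact. We then let $2\mu>0$ be the smallest non-zero eigenvalue of $A$ or $B$, and put
\[
\rho(t):=\min\{\sqrt t,1\},\qquad T_*:=\min\{T,1\}.
\]
In case (D) we put $\mu:=0$, $\rho(t):=\sqrt t$, and $T_*:=T$.

In both cases $\|f\|_6\lesssim\|f\|_{H^1}$ on $V$. The semigroup $e^{-tB}$ is sub-Markovian and analytic on $L^4$, and its kernel satisfies
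\begin{equation}\label{eq:gauss}
0\le k_t(x,y)\lesssim t^{-3/2}e^{t/2}e^{-c|x-y|^2/t},
\end{equation}
see \cite[Thm.~1.4.2]{Dav} and \cite[Ch.~6]{Ouh}. These facts hold with the same constants on all dilates $\Omega/\rho(t)$, and so do Lemmas~\ref{lem:poisson} and~\ref{lem:mult} below.

Let $Q$ run through the closed unit cubes with integer vertices, and set
\[
\|f\|_{\ell^qL^p}:=\Big(\sum_Q\|f\|_{L^p(Q\cap\Omega)}^q\Big)^{1/q}.
\]
These spaces grow with $q$ and shrink with $p$, and $\ell^pL^p=L^p$. Let $V^4$ consist of all $f$ with $\eta f\in V$ for every $\eta\in C_c^\infty(\R^3)$ and
\[
\|f\|_{V^4}:=\|f\|_{\ell^4L^2}+\|\nabla f\|_{\ell^4L^2}<\infty .
\]
By \eqref{eq:gauss}, the resolvent $R:=(1+B)^{-1}$ has a non-negative kernel bounded by $C|x-y|^{-1}e^{-c|x-y|}$. Hence $R$ maps $\ell^qL^2$ into $\ell^qL^\infty$. The same is true of $e^{-sB}$, uniformly for $s\in[\frac14,1]$. We define the Kato space $K$ and the multiplier space $M$ by
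\[
\|g\|_K:=\big\|R|g|\big\|_{\ell^2L^\infty},\qquad \|F\|_M:=\big\||F|^2\big\|_K^{1/2}.
\]
Then $L^2\subset K\subset H^B_{-2}\cap L^1_{\rm loc}(\Omega)$, since $\|Rg\|_2\le\|g\|_K$.

A dilation by a factor between $\frac12$ and $1$ changes all these norms by a bounded factor. For $K$ and $M$, write $R_r=(1+r^2B)^{-1}$ and $\lambda=(r'/r)^2\le 1$, and use $R_{r'}|g|\le\lambda^{-1}R_r|g|$ together with $R_r=\lambda R_{r'}+(1-\lambda)R_rR_{r'}$.

\begin{lemma}\label{lem:poisson}
Let $R|g|\in L^\infty$ and $f=Rg$. Then $f\in H^1_{\rm loc}(\Omega)$, $f-\Delta f=g$, and
\begin{equation}\label{eq:pot}
R|\nabla f|^2\le R\big(|g|\,R|g|\big).
\end{equation}
In particular,
\begin{equation}\label{eq:ell}
\|f\|_\infty+\|\nabla f\|_M\lesssim\|g\|_K,\qquad \|f\|_{V^4}+\|\nabla f\|_M\lesssim\|g\|_{\ell^4L^\infty}.
\end{equation}
If $g\in L^1$, which is automatic in case (N), then $f\in V$, the equation may be tested with all of $V\cap L^\infty$, and $\|f\|_{H^1}^2\le\|g\|_1\|R|g|\|_\infty$.
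\end{lemma}

\begin{proof}
Suppose first that $g\in L^1\cap L^\infty$, so that $f\in V\cap L^\infty$. Testing with $f$ gives the $H^1$-bound. For $0\le\chi\in C_c^\infty(\Omega)$, testing with $fR\chi$ gives
\[
\int|\nabla f|^2R\chi+\frac12\int|f|^2\chi+\frac12\int|f|^2R\chi=\int g\cdot f\,R\chi .
\]
This proves \eqref{eq:pot}, because $R$ is symmetric.

For general $g$, let $g_n$ be the restriction of $g$ to $\{|g|\le n,\,|x|\le n\}$. Then $Rg_n\to f$ boundedly almost everywhere. The weight $R\chi$ is continuous and positive on each component of $\Omega$ on which $\chi\not\equiv0$. So $\nabla Rg_n$ is bounded in $L^2_{\rm loc}(\Omega)$, and the estimates pass to the limit by weak lower semicontinuity.

The bounds in $M$ follow from \eqref{eq:pot}. The bound in $V^4$ follows from Caccioppoli's inequality $\|\nabla f\|_{L^2(Q)}\lesssim\|f\|_{L^2(3Q)}+\|g\|_{L^2(3Q)}$, again applied first to $g_n$. In case (N), $\int|g|=\int R|g|<\infty$.
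\end{proof}

\begin{lemma}\label{lem:mult}
For $F,F'\in M$, $\phi\in V^4$, $h\in\ell^4L^2$, and $\psi\in V$,
\begin{align}
\big\||F||\phi|\big\|_2&\lesssim\|F\|_M\|\phi\|_{V^4},\label{eq:m1}\\
\int|F||h||\psi|&\lesssim\|F\|_M\|h\|_{\ell^4L^2}\|\psi\|_{H^1},\label{eq:m2}\\
\big\||F||F'|\big\|_K&\le\|F\|_M\|F'\|_M,\qquad \|\phi\|_M\lesssim\|\phi\|_4\lesssim\|\phi\|_{V^4}.\label{eq:m3}
\end{align}
\end{lemma}

\begin{proof}
Fix $Q$ and a number $m>m_Q:=\|R|F|^2\|_{L^\infty(3Q)}$. Put $W=1_Q\min\{|F|^2,n\}$ and $p=RW$, so that $0\le p\le m$ on $3Q$. Let $\phi$ be bounded and scalar, and let $\xi=\eta\phi$, where $\eta$ is a cut-off function supported in $3Q$ and equal to one on $Q$. Testing $(1+B)p=W$ with $\xi^2/(p+m)$ yields
\[
\int\frac{W\xi^2}{p+m}=\int\Big(\frac{2\xi\nabla\xi\cdot\nabla p}{p+m}-\frac{\xi^2|\nabla p|^2}{(p+m)^2}+\frac{p\,\xi^2}{p+m}\Big)\le\|\xi\|_{H^1}^2 .
\]
Let $n\to\infty$ and $m\to m_Q$, and remove the bound on $\phi$ by truncation. We obtain
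\[
\int_Q|F|^2|\phi|^2\lesssim m_Q\|\phi\|_{H^1(3Q)}^2,\qquad\text{where}\quad\sum_Qm_Q^2\lesssim\|F\|_M^4 .
\]
H\"older's inequality for sums now gives \eqref{eq:m1} and \eqref{eq:m2}. The estimates \eqref{eq:m3} follow from the Cauchy--Schwarz inequality, from $L^2\subset K$, and from Sobolev's inequality for $\eta\phi$.
\end{proof}

From now on $I:=[\frac12,1]$ and $J:=[\frac14,1]$.

\begin{lemma}\label{lem:schauder}
Let $L\ge0$ be self-adjoint and $\beta\in\{\frac14,\frac34\}$. Every mild solution $y\in C(J;H^L_{-2})$ of $y'+Ly=g$ satisfies, with an absolute constant,
\[
\|y\|_{C^\beta(I;H^L_1)}+\|y\|_{C^{\beta+1/2}(I;H^L_0)}\lesssim\|y(\tfrac14)\|_{H^L_{-2}}+\|g\|_{C^\beta(J;H^L_{-1})}.
\]
\end{lemma}

\begin{proof}
By the spectral theorem, the contributions of $y(\frac14)$ and of the constant forcing $g(\frac14)$ are smooth on $I$ with values in $H^L_1$. So we may assume that both vanish. H\"older maximal regularity \cite[Thm.~4.3.1]{Lun}, applied in $H^L_{-1}$, then bounds $y$ in $C^\beta(J;H^L_1)\cap C^{1+\beta}(J;H^L_{-1})$. Its constant depends only on $\beta$ and on the sectoriality constants of $L$, which are universal. Second differences of $y$ with step $\tau$ are thus $O(\tau^\beta)$ in $H^L_1$ and $O(\tau^{1+\beta})$ in $H^L_{-1}$. Hence they are $O(\tau^{\beta+1/2})$ in $H^L_0$. As $\beta+\frac12\in(0,2)\setminus\{1\}$, this is the claimed H\"older bound.
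\end{proof}

Next we describe the linear evolution of the director. In case (N) let $P_tb:=e^{-tB}b$. In case (D), let $X$ be Brownian motion with generator $\Delta$, let $\zeta$ be its exit time from $\Omega$, and put
\[
P_tb(x):=\mathbb E_x\,b(X_{t\wedge\zeta}).
\]
This is the Perron solution of the heat equation with initial and boundary values $b$. In both cases $P_tb(x)=\int b\,d\nu_{t,x}$ for a probability measure $\nu_{t,x}$, the \emph{caloric measure}.

\begin{lemma}\label{lem:P}
For $s,t>0$,
\[
P_{s+t}b-P_sb=e^{-sB}(P_tb-b),\qquad 1-|P_tb|^2=2\int_0^te^{-(t-s)B}|\nabla P_sb|^2\,ds .
\]
\end{lemma}

\begin{proof}
In case (D), the first identity is the Markov property, since $P_tb-b=0$ on $\partial\Omega$. For the second, the bounded continuous martingale $\mathbb E_x[b(X_{t\wedge\zeta})\,|\,\mathcal F_s]$ equals $P_{t-s}b(X_s)$ for $s<t\wedge\zeta$. By It\^o's formula its total quadratic variation is $2\int_0^{t\wedge\zeta}|\nabla P_{t-s}b(X_s)|^2ds$. Now take expectations. In case (N), the first identity is clear. The second follows by differentiating $s\mapsto\int|P_sb|^2e^{-(t-s)B}\chi$ for $\chi\in L^\infty$.
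\end{proof}

We write $\cS_Af(t):=\int_0^te^{-(t-s)A}f(s)\,ds$ and define $\cS_B$ in the same way. The following known results are needed only for our statements about Lipschitz domains.

\begin{proposition}[{\cite{Shen12,Tol,JK}; see \cite[Sections 2, 5, and 6]{CHT}}]\label{prop:known}
Let $\Omega$ be a bounded Lipschitz domain. There is $\varepsilon>0$ such that the following hold for $\frac32-\varepsilon<p<3+\varepsilon$.
\begin{itemize}
\item[(a)] $e^{-tA}$ is a bounded analytic $C_0$-semigroup on $L^p_\sigma$. The operators $\nabla e^{-tA}$ and $e^{-tA}\dv$ have $L^p$-norm $\lesssim t^{-1/2}$.
\item[(b)] The $L^p$-realisation $B_p$ satisfies $\dom(B_p^{1/2})=W^{1,p}_0$ in case (D) and $\dom(B_p^{1/2})=W^{1,p}$ in case (N), and $\|B^{1/2}f\|_p\simeq\|\nabla f\|_p$.
\item[(c)] Uniformly for $\tau\le1$, the operators $\cS_A\dv$ and $\cS_B$ map $L^2(0,\tau;L^p)$ into $L^2(0,\tau;W^{1,p})$ and $L^2(0,\tau;\dom(B_p))$, respectively.
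\item[(d)] For $f\in W^{1,p}$ there is a unique harmonic $f_\circ\in f+W^{1,p}_0$, and $\|\nabla f_\circ\|_p\lesssim\|\nabla f\|_p$.
\end{itemize}
\end{proposition}

\section{Main results}\label{sec:main}

Let $a\in H^A_{-1}$, and put $u_0(t):=e^{-tA}a$ and $d_0(t):=P_tb$. A \emph{mild solution} is a solution of
\begin{equation}\label{eq:mild}
u=u_0+\cS_Af(u,d),\qquad d=d_0+\cS_Bg(u,d),
\end{equation}
where
\[
f(u,d):=-\dv(u\otimes u)-[\nabla d]^\top\big(\partial_td+(u\cdot\nabla)d\big),\qquad g(u,d):=|\nabla d|^2d-(u\cdot\nabla)d .
\]

To define the solution class, we look at each time $t$ on its natural scale $r=\rho(t)$. For a function $\phi$ on $(0,T)\times\Omega$ let
\[
\phi^{t,k}(s,x):=r^k\phi(t-r^2+r^2s,\,rx),\qquad x\in\Omega/r .
\]
We call the restriction to $s\in I$ the \emph{window} at $t$. With all norms taken on $\Omega/r$ and all suprema over $0<t<T$, set
\begin{align*}
\|u\|_\UU&:=\sup_te^{\mu t}\Big\{\|u^{t,1}\|_{C^{1/4}(I;V^4)}+\|u^{t,1}\|_{C^{3/4}(I;\ell^4L^2)}\Big\},\\
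|d|_\DD&:=\sup_te^{\mu t}\Big\{\|\nabla d^{t,0}\|_{C^{1/4}(I;M)}+\|\partial_sd^{t,0}\|_{C^{1/4}(I;\ell^4L^2)}\\
&\hspace{7em}+[d^{t,0}]_{C^{1/4}(I;L^\infty)}+[d^{t,0}]_{C^{3/4}(I;V^4)}\Big\},\\
\|d\|_\DD&:=\|d\|_{L^\infty((0,T)\times\Omega)}+|d|_\DD .
\end{align*}
Square brackets denote H\"older seminorms, for which only differences have to lie in the indicated space. These norms define Banach spaces $\UU$ and $\DD$.

The size of the data is measured by
\begin{align*}
\langle a\rangle_T&:=\sup_{0<t\le T_*}\big\{N_t(u_0(t))+N_t(t\partial_tu_0(t))\big\},\qquad N_t(v):=\big\|\sqrt t\,v(\sqrt t\,\cdot)\big\|_{V^4},\\
\langle b\rangle_T&:=\sup_{0<t\le T_*}\Big\{t^{-3/8}\|P_tb-b\|_4+\big\|(1-|P_tb|^2)(\sqrt t\,\cdot)\big\|_{\ell^2L^\infty}^{1/2}\Big\}.
\end{align*}
In case (D) all these quantities are invariant under the scaling of \eqref{eq:EL}. In case (N) they are invariant on scales below one.

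\subsection{General domains}

\begin{theorem}\label{thm:main}
There are $\varepsilon_0,C_0>0$, absolute in case (D) and depending only on $\Omega$ in case (N), with the following property. If $0<T\le\infty$ and $\kappa:=\langle a\rangle_T+\langle b\rangle_T\le\varepsilon_0$, then:
\begin{itemize}
\item[(a)] There is a mild solution $(u,d)\in\UU\times\DD$ with
\[
\|u\|_\UU+|d|_\DD\le C_0\kappa,\qquad \|u-u_0\|_\UU+\|d-d_0\|_\DD\le C_0\kappa^2 .
\]
Moreover, $\|u(t)-u_0(t)\|_2\lesssim\kappa^2t^{1/4}$ and $\|d(t)-d_0(t)\|_2\lesssim\kappa^2t^{3/4}$.
\item[(b)] It is the only mild solution with $\|u\|_\UU+|d|_\DD\le C_0\varepsilon_0$ and $|d|\le2$. It depends Lipschitz continuously on $(u_0,d_0)\in\UU\times\DD$.
\item[(c)] One has $|d|=1$, $u(t)\in H^1_{0,\sigma}$, and $d(t)\in H^2_{\rm loc}(\Omega)$. Together with some pressure, $(u,d)$ solves \eqref{eq:EL} in the sense of distributions.
\item[(d)] In case (D), $d(t)-d_0(t)\in H^1_0(\Omega)$ whenever $\nabla d_0(t)\in L^2(\Omega)$. In case (N) with $T=\infty$, $(u(t),d(t))$ converges exponentially in $H^1\times L^\infty$ to $(0,d_\infty)$ for some constant $d_\infty\in\mathbb S^2$.
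\end{itemize}
\end{theorem}

The next theorem makes the hypothesis explicit. For a Borel map $b:\R^3\to\R^3$ let
\[
\var_r(b):=\Big(\sum_Q(\osc_{rQ}b)^4\Big)^{1/4}.
\]

\begin{theorem}\label{thm:data}
In both cases (D) and (N) the following hold.
\begin{itemize}
\item[(a)] If $a\in\dom(A^{1/4})$, then $\langle a\rangle_\infty\lesssim\|A^{1/4}a\|_2$, and $\langle a\rangle_T\to0$ as $T\to0$.
\item[(b)] If $b$ is the restriction of a Borel map on $\R^3$, then $\langle b\rangle_T\lesssim\sup_{r^2\le T_*}\var_r(b)$. If $\nabla b\in L^{3,1}(\R^3)$ and $b$ is the continuous representative, then $\langle b\rangle_\infty\lesssim\|\nabla b\|_{L^{3,1}}$, and $\langle b\rangle_T\to0$ as $T\to0$.
\item[(c)] Let $\Omega$ be a bounded Lipschitz domain, $a\in L^3_\sigma$, and $b\in W^{1,3}(\Omega;\mathbb S^2)$, with the trace of $b$ as boundary values. Then $\langle a\rangle_\infty+\langle b\rangle_\infty\lesssim\|a\|_3+\|\nabla b\|_3$, and $\langle a\rangle_T+\langle b\rangle_T\to0$ as $T\to0$.
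\end{itemize}
For all such $a$, and for $\nabla b\in L^{3,1}(\R^3)$ or $b$ as in (c), there is therefore a local solution. It is global if the indicated norms are small.
\end{theorem}

\begin{remark}
Part (b) admits directors outside $W^{1,3}$. If $\Omega$ is bounded, every $b\in C^\alpha(\overline\Omega;\mathbb S^2)$ with $\alpha>\frac34$ has an extension with $\var_r(b)\lesssim r^{\alpha-3/4}$. If $b(x)=\gamma(x/|x|)$ with a Lipschitz map $\gamma:\mathbb S^2\to\mathbb S^2$, and $b(0)$ is a value of $\gamma$, then $\var_r(b)\lesssim\operatorname{Lip}\gamma$ for all $r$.
\end{remark}

\subsection{Lipschitz domains}

Here one can use the formulation of \cite{CHT}, which is
\begin{equation}\label{eq:mildCHT}
u=u_0-\cS_A\dv\big(u\otimes u+[\nabla d]^\top\nabla d\big),\qquad d=d_0+\cS_Bg(u,d).
\end{equation}

\begin{theorem}\label{thm:lip}
Let $\Omega$ be a bounded Lipschitz domain, $a\in L^3_\sigma$, and $b\in W^{1,3}(\Omega;\mathbb S^2)$. Impose the Neumann condition, or the Dirichlet condition $d=b$ with a trace that need not be constant.
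\begin{itemize}
\item[(a)] For some $T>0$, the solution of Theorem~\ref{thm:main} solves \eqref{eq:mildCHT} and belongs to $BC([0,T);L^3_\sigma\times W^{1,3})$. If $\|a\|_3+\|\nabla b\|_3$ is small, one can take $T=\infty$.
\item[(b)] For every $T$, \eqref{eq:mildCHT} has at most one solution in $C([0,T);L^3_\sigma\times W^{1,3})$ with $|d|=1$.
\end{itemize}
\end{theorem}

In particular, for $|b|=1$ the solutions of \cite[Thms.~3.1 and~3.4]{CHT} agree with these, and the limit condition in their uniqueness statement for $p=3$ can be dropped.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Existence and uniqueness}

The right-hand sides are measured in the norms
\begin{align*}
\|f\|_\FF&:=\sup_te^{\mu t}\|f^{t,3}\|_{C^{1/4}(I;H^A_{-1})},\\
\|g\|_\GG&:=\sup_te^{\mu t}\Big\{\|g^{t,2}\|_{C^{1/4}(I;K)}+[g^{t,2}]_{C^{3/4}(I;H^B_{-1})}\Big\}.
\end{align*}
Note that $g$ itself is not required to take values in $H^B_{-1}$.

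\subsubsection{Estimates on the initial data}

\begin{lemma}\label{lem:init}
One has $\|u_0\|_\UU\lesssim\langle a\rangle_T$ and $|d_0|_\DD\lesssim\langle b\rangle_T$.
\end{lemma}

\begin{proof}
Consider first a window at $t\le T_*$, and rescale so that $t=1$. By the definition of $\langle a\rangle_T$, the function $u_0$ is bounded and Lipschitz continuous on $I$ with values in $V^4$, as required.

We turn to $\theta:=\partial_sd_0$. The first identity of Lemma~\ref{lem:P} gives $\|P_\tau b-b\|_4\le(1+\tau)\langle b\rangle_T$ for all $\tau>0$. Hence
\[
z:=\int_0^\infty e^{-\tau}(P_\tau b-b)\,d\tau\qquad\text{satisfies}\qquad\|z\|_4\le2\langle b\rangle_T .
\]
Let $Y(s):=\int_0^\infty e^{-\tau}d_0(s+\tau)\,d\tau$. The same identity shows that $Y'=Y-d_0=e^{-sB}z$. Differentiating $d_0=Y-e^{-sB}z$ we find
\begin{equation}\label{eq:theta}
\theta(s)=(1+B)e^{-sB}z .
\end{equation}
Split $e^{-sB}$ into two halves. Analyticity on $L^4$ and the mapping $L^4\to\ell^4L^\infty$ bound $\theta$ and $\partial_s\theta=-B\theta$ in $\ell^4L^\infty$. Since $\theta=R(1+B)\theta$, the second estimate in \eqref{eq:ell} applies, and
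\begin{equation}\label{eq:theta2}
\|\theta\|_{\ell^4L^\infty}+\|\partial_s\theta\|_{\ell^4L^\infty}+\|\theta\|_{V^4}+\|\nabla\theta\|_M\lesssim\langle b\rangle_T\qquad(s\in I).
\end{equation}

It remains to bound $\nabla d_0(s)$ in $M$. Put $\omega:=1-|d_0|^2$. For $s\le1$, covering unit cubes by cubes of side $\sqrt s$ shows that $\|\omega(s)\|_{\ell^2L^\infty}\lesssim\langle b\rangle_T^2$. Let $q:=2|\nabla d_0|^2$ for $s<1$ and $q:=0$ for $s\geq1$. By Lemma~\ref{lem:P}, $\cS_Bq(s)$ equals $\omega(s)$ for $s\le1$ and $e^{-(s-1)B}\omega(1)$ for $s>1$. Integration against $e^{-s}$ gives
\[
2R\int_0^1e^{-s}|\nabla d_0(s)|^2\,ds=\int_0^1e^{-s}\omega(s)\,ds+e^{-1}R\,\omega(1).
\]
By Jensen's inequality, the mean of $\nabla d_0$ over $I$ has $M$-norm $\lesssim\langle b\rangle_T$. By \eqref{eq:theta2}, so has $\nabla d_0(s)$ for each $s\in I$.

Windows at $t>T_*$ occur only in case (N), and have scale one. As $\Omega$ is bounded, $\|u_0(\frac14)\|_2\lesssim\langle a\rangle_T$ and $\|z\|_2\lesssim\langle b\rangle_T$. Let $\bar b$ be the mean value of $b$. The function $z$ has mean zero, and $B(d_0-\bar b)=-\theta$. So \eqref{eq:theta} and the spectral gaps give, for $s\ge\frac12$ and $0\le k\le2$,
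\[
\|A^ku_0(s)\|_2\lesssim e^{-2\mu s}\langle a\rangle_T,\qquad\|B^k(d_0(s)-\bar b)\|_2\lesssim e^{-2\mu s}\langle b\rangle_T .
\]
We conclude by applying the first estimate in \eqref{eq:ell} to $d_0-\bar b$ and to $\theta$, using $L^2\subset K$.
\end{proof}

\subsubsection{Estimates on the nonlinear terms}

\begin{lemma}\label{lem:nonlin}
For $u,\tilde u\in\UU$ and scalar or vector valued $d,\tilde d,\hat d\in\DD$,
\begin{gather*}
\|\dv(u\otimes\tilde u)\|_\FF\lesssim\|u\|_\UU\|\tilde u\|_\UU,\\
\big\|[\nabla d]^\top\big(\partial_t\tilde d+(u\cdot\nabla)\tilde d\big)\big\|_\FF\lesssim|d|_\DD|\tilde d|_\DD(1+\|u\|_\UU),\\
\|(\nabla d:\nabla\tilde d)\hat d\|_\GG\lesssim|d|_\DD|\tilde d|_\DD\|\hat d\|_\DD,\qquad\|(u\cdot\nabla)d\|_\GG\lesssim\|u\|_\UU|d|_\DD .
\end{gather*}
The term containing $u$ in the second line is by itself bounded by $C|d|_\DD|\tilde d|_\DD\|u\|_\UU$.
\end{lemma}

\begin{proof}
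The products commute with rescaling, so we work on one window. By \eqref{eq:m3} and \eqref{eq:m1}, both $u\otimes\tilde u$ and $(u\cdot\nabla)\tilde d$ lie in $C^{1/4}(I;L^2)$. Together with \eqref{eq:m2} and $H^1_{0,\sigma}\subset V$, this proves the bounds in $\FF$. The bounds in $C^{1/4}(I;K)$ follow from \eqref{eq:m3}.

Let $\delta$ denote a time difference with step $\tau$. With undifferenced factors evaluated at one of the two times, $\delta[(\nabla d:\nabla\tilde d)\hat d]$ and $\delta[(u\cdot\nabla)d]$ are bounded by sums of terms $|F||h|$, where $(F,h)$ is one of
\[
(\nabla\tilde d,\,|\hat d||\nabla\delta d|),\quad(\nabla d,\,|\hat d||\nabla\delta\tilde d|),\quad(\nabla d,\,|\nabla\tilde d||\delta\hat d|),\quad(\nabla d,\,\delta u),\quad(u,\,\nabla\delta d).
\]
In each pair $F\in M$ and $\|h\|_{\ell^4L^2}=O(\tau^{3/4})$. For the third pair this uses \eqref{eq:m1}. Now \eqref{eq:m2} gives the bounds in $H^B_{-1}$.
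\end{proof}

\subsubsection{Estimates on the Duhamel integrals}

\begin{lemma}\label{lem:lin}
Let $v=\cS_Af$ and $w=\cS_Bg$. Then $\|v\|_\UU\lesssim\|f\|_\FF$ and $\|w\|_\DD\lesssim\|g\|_\GG$. Moreover, for each $t$ there is a constant $c$, with $c=0$ in case (D) and $|c|\lesssim\rho(t)^{3/2}\|g\|_\GG$ in case (N), such that on the window at $t$, omitting superscripts,
\begin{gather}
\|v\|_{C^{1/4}(I;H^A_1)}\lesssim e^{-\mu t}\|f\|_\FF,\qquad\|w-c\|_{C^{5/4}(I;L^2)}\lesssim e^{-\mu t}\|g\|_\GG,\label{eq:L2}\\
w-c=R(g+w-c-\partial_sw).\label{eq:rep}
\end{gather}
\end{lemma}

\begin{proof}
Fix $t$, and put $r=\rho(t)$ and $t_0=t-\frac34r^2$. For $s\le t$ we have $\rho(s)\le r$. Undoing the scaling in the norms gives
\begin{align*}
\|(1+r^2A)^{-1}f(s)\|_2&\le\|(1+\rho(s)^2A)^{-1/2}f(s)\|_2\le\rho(s)^{-3/2}e^{-\mu s}\|f\|_\FF,\\
\|(1+r^2B)^{-1}g(s)\|_2&\le\|(1+\rho(s)^2B)^{-1}g(s)\|_2\le\rho(s)^{-1/2}e^{-\mu s}\|g\|_\GG .
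\end{align*}
Both bounds are integrable at $s=0$, so $v$ and $w$ are well defined. In case (N) let $c$ be the mean value of $w(t_0)$. The second line gives the stated bound on $c$. For $\alpha\in\{\frac12,\frac32\}$,
\[
\int_0^{t_0}e^{-2\mu(t_0-s)}\rho(s)^{-\alpha}e^{-\mu s}\,ds\lesssim r^{2-\alpha}e^{-\mu t}.
\]
We pass to the rescaled functions $v^{t,1},f^{t,3},w^{t,0},g^{t,2}$ and drop the superscripts. The last two displays, with the spectral gaps in case (N), show that
\[
\|v(\tfrac14)\|_{H^A_{-2}}\lesssim e^{-\mu t}\|f\|_\FF,\qquad\|w(\tfrac14)-c\|_{H^B_{-2}}\lesssim e^{-\mu t}\|g\|_\GG .
\]
The interval $[t_0,t]$ is covered by the windows at $t$ and at $t-r^2/2$, whose scales are comparable. So the bounds in the definitions of $\FF$ and $\GG$ hold with $J$ in place of $I$. Lemma~\ref{lem:schauder} with $\beta=\frac14$ now gives all assertions on $v$.

For $w$ we freeze the right-hand side. The function $y:=w-c-Rg(1)$ solves
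\[
y'+By=g-g(1)+Rg(1),
\]
and this forcing lies in $C^{3/4}(J;H^B_{-1})$ because $Rg(1)\in L^2$. Lemma~\ref{lem:schauder} with $\beta=\frac34$ bounds $y$ in $C^{3/4}(I;V)\cap C^{5/4}(I;L^2)$. This gives \eqref{eq:L2} and controls $[w]_{C^{3/4}(I;V^4)}$ and $\partial_sw$. The equation for $w$ can now be written as \eqref{eq:rep}, where the argument of $R$ is bounded in $C^{1/4}(I;K)$. By \eqref{eq:ell}, $w-c$ is bounded in $C^{1/4}(I;L^\infty)$ and $\nabla w$ in $C^{1/4}(I;M)$.
\end{proof}

\subsubsection{The iteration}

Let $\mathcal N(u,d):=(\cS_Af(u,d),\cS_Bg(u,d))$. For $\lambda\le1$ consider the closed set
\[
\mathcal B_\lambda:=\{(u,d)\in\UU\times\DD:\ \|u\|_\UU+|d|_\DD\le\lambda,\ |d|\le2\}.
\]
By Lemmas~\ref{lem:nonlin} and~\ref{lem:lin} and multilinearity, there is $C_1$ such that on $\mathcal B_\lambda$ the map $\mathcal N$ is bounded by $C_1\lambda^2$ and has Lipschitz constant $C_1\lambda$. By Lemma~\ref{lem:init}, $\|u_0\|_\UU+|d_0|_\DD\le C_2\kappa$. Put $C_0:=\max\{2C_2,4C_1C_2^2\}$, and let $\varepsilon_0$ satisfy $C_0\varepsilon_0\le\min\{1,(2C_1)^{-1}\}$. Then $(u_0,d_0)+\mathcal N$ maps $\mathcal B_{2C_2\kappa}$ into itself, and it has Lipschitz constant $\frac12$ on $\mathcal B_{C_0\varepsilon_0}$. So the iterates
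\[
(u_{j+1},d_{j+1}):=(u_0,d_0)+\mathcal N(u_j,d_j)
\]
converge to a mild solution. Together with \eqref{eq:L2} this proves (a) and (b). Below we decrease $\varepsilon_0$ finitely many times.

Let $w_j:=d_j-d_0$. By \eqref{eq:L2}, \eqref{eq:rep}, and \eqref{eq:m1}, on every window
\begin{equation}\label{eq:split}
\begin{gathered}
w_{j+1}-c_j=R(|\nabla d_j|^2d_j)+Rh_j,\\
\big\||\nabla d_j|^2d_j\big\|_{C^{1/4}(I;K)}+\|h_j\|_{C^{1/4}(I;L^2)}\lesssim\kappa^2 .
\end{gathered}
\end{equation}
The same holds for the limit $w:=d-d_0$. In case (D), if $\nabla d_0(t)\in L^2$, the last assertion of Lemma~\ref{lem:poisson} gives at the end of the window
\[
\|w_{j+1}\|_{H^1}\le C\kappa(\|\nabla d_0\|_2+\|\nabla w_j\|_2)+C\kappa^2 .
\]
So $(w_j(t))$ is bounded in $H^1_0$, and $w(t)\in H^1_0$. In case (N) with $T=\infty$, the weight $e^{\mu t}$ shows that $u(t)\to0$ in $H^1$, that $d(t)$ is Cauchy in $L^\infty$, and that $\nabla d(t)\to0$ in $M$, all at an exponential rate. This proves (d), once we know that $|d|=1$.

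\subsection{Recovering the constraint $|d|=1$}

Let $\varphi:=|d|^2-1$. We first check that $\varphi\in\DD$. Only the seminorm in $V^4$ needs comment. We have
\[
\varphi(s)-\varphi(s')=(d(s)+d(s'))\cdot(d(s)-d(s')),
\]
and by \eqref{eq:m1} a bounded function with gradient in $M$ multiplies $V^4$ into itself. In case (D) one sees that the boundary condition is preserved by approximating with test functions.

Since $d$ is bounded with $\nabla d,\partial_td\in L^2_{\rm loc}$ and $\Delta d\in L^1_{\rm loc}$, the product rule gives, in the sense of distributions,
\[
\partial_t\varphi-\Delta\varphi=\Gamma:=2|\nabla d|^2\varphi-u\cdot\nabla\varphi .
\]
By Lemma~\ref{lem:nonlin}, $\|\Gamma\|_\GG\lesssim\kappa\|\varphi\|_\DD$. We claim that $\varphi=\cS_B\Gamma$.

In case (N), \eqref{eq:rep} and Lemma~\ref{lem:poisson} allow us to test the equation for $d$ with $2d\,R\chi$, where $\chi\in L^\infty$. This gives $\partial_t\varphi+B\varphi=\Gamma$ in $H^B_{-2}$. Since $\varphi(t)\to0$ in $L^2$ as $t\to0$, the claim follows.

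In case (D), $\varphi-\cS_B\Gamma$ is caloric in $(0,T)\times\Omega$. By Lemma~\ref{lem:P} and $|\varphi|\le1-|d_0|^2+3|w|$,
\[
|\varphi-\cS_B\Gamma|\le\cS_B\big(2|\nabla d_0|^2+3|g(u,d)|+|\Gamma|\big).
\]
The non-negative integrand obeys the $K$-bound used at the beginning of the proof of Lemma~\ref{lem:lin}. So the right-hand side is a locally integrable heat potential on $(0,T)\times\Omega$. The greatest caloric minorant of a heat potential is zero \cite[Ch.~6]{Wat}. Applied to $\pm(\varphi-\cS_B\Gamma)$, this proves the claim.

Lemma~\ref{lem:lin} now gives $\|\varphi\|_\DD\lesssim\kappa\|\varphi\|_\DD$. Hence $\varphi=0$ if $\varepsilon_0$ is small.

\subsection{Recovering the elastic stress}

Fix a time and rescale to its window. Then
\[
\Delta d+|\nabla d|^2d=h:=\partial_sd+(u\cdot\nabla)d\in L^2_{\rm loc}(\Omega),
\]
and $\||\nabla d|\phi\|_2\lesssim\kappa\|\phi\|_{H^1}$ for $\phi\in H^1_0$ by \eqref{eq:m1}. Let $D_\tau$ be a spatial difference quotient, $d^\tau$ the corresponding translate of $d$, $\eta\in C_c^\infty(\Omega)$, and $Z:=\eta D_\tau d$. We test the equation with $D_{-\tau}(\eta Z)$ and use
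\[
|D_\tau(|\nabla d|^2d)|\le(|\nabla d|+|\nabla d^\tau|)\,|\nabla D_\tau d|+|\nabla d|^2|D_\tau d| .
\]
The multiplier bound, for $d$ and for $d^\tau$, yields
\[
\|\nabla Z\|_2^2\le C\kappa\|\nabla Z\|_2^2+C'(1+\|\nabla Z\|_2),
\]
where $C'$ depends on $\eta$, $d$, and $h$, but not on $\tau$. Thus $d\in H^2_{\rm loc}(\Omega)$ if $\varepsilon_0$ is small.

Since $|d|=1$, we have $[\nabla d]^\top d=0$. Therefore
\[
[\nabla d]^\top h=[\nabla d]^\top\Delta d=\dv([\nabla d]^\top\nabla d)-\tfrac12\nabla|\nabla d|^2 .
\]
So $f(u,d)$ and $-\dv(u\otimes u+[\nabla d]^\top\nabla d)$ agree on $C^\infty_{c,\sigma}(\Omega)$, and de Rham's theorem provides the pressure. Finally, $u(t)\in H^1_{0,\sigma}$ by \eqref{eq:L2}. This proves (c). \qed

\section{A digression on the caloric measure and the proof of Theorem~\ref{thm:data}}\label{sec:data}

\subsection{The velocity}

The inclusions between the spaces $\ell^qL^p$ give
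\[
N_t(v)\lesssim t^{1/8}\|v\|_4+t^{1/4}\|\nabla v\|_2\qquad\text{and}\qquad N_t(v)\lesssim\|v\|_3+t^{1/2}\|\nabla v\|_3 .
\]
Interpolation between $L^2$ and the inequality $\|v\|_6\lesssim\|A^{1/2}v\|_2$ yields $\|v\|_4\lesssim\|A^{3/8}v\|_2$. So the first estimate and the spectral theorem give $\langle a\rangle_\infty\lesssim\|A^{1/4}a\|_2$. On a Lipschitz domain, the second estimate and Proposition~\ref{prop:known}(a) give $\langle a\rangle_\infty\lesssim\|a\|_3$.

For $a\in H^1_{0,\sigma}$, the first estimate shows that $\langle a\rangle_T\to0$ as $T\to0$. By density this extends to $\dom(A^{1/4})$ and to $L^3_\sigma$.

\subsection{Directors of bounded variation $\var_r$}

Rescale to $t=1$, fix $x\in\Omega$, and write $\nu=\nu_{1,x}$. For every vector $\xi$,
\begin{equation}\label{eq:variance}
|P_1b(x)-\xi|^2+\big(1-|P_1b(x)|^2\big)=\|b-\xi\|_{L^2(\nu)}^2 .
\end{equation}
The maximal inequality for Brownian motion in case (D), and \eqref{eq:gauss} in case (N), give
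\begin{equation}\label{eq:tail}
\nu(\{y:|y-x|\ge\varrho\})\lesssim e^{-c\varrho}.
\end{equation}
Following the segment from $x$ to $y$, we see that $|b(y)-b(x)|$ is at most the sum of $\osc_Qb$ over all $Q$ with $\dist(x,Q)\le|x-y|$. By Minkowski's inequality and \eqref{eq:tail},
\[
\|b-b(x)\|_{L^2(\nu)}\lesssim\sum_Qe^{-c\dist(x,Q)}\osc_Qb .
\]
Young's inequality for sums bounds the $\ell^4L^\infty$-norm of the right-hand side by $C\var_1(b)$. With \eqref{eq:variance} this proves the first claim in (b).

If $\nabla b\in L^{3,1}$, then $\osc_{rQ}b\lesssim\|\nabla b\|_{L^{3,1}(rQ)}$, see \cite{Stein}. Minkowski's inequality, applied to $\|F\|_{L^{3,1}}=\int_0^\infty|\{|F|>s\}|^{1/3}ds$, shows that $\sum_Q\|F\|^3_{L^{3,1}(rQ)}\le\|F\|^3_{L^{3,1}}$. Hence
\begin{equation}\label{eq:var}
\var_r(b)^4\lesssim\|\nabla b\|^3_{L^{3,1}}\sup_Q\|\nabla b\|_{L^{3,1}(rQ)} .
\end{equation}
The supremum tends to zero with $r$, which completes the proof of (b).

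\subsection{Directors in $W^{1,3}$}

Let $\Omega$ be Lipschitz. Extend $b$ to $\R^3$ with $\|\nabla b\|_{L^3(\R^3)}\lesssim\|\nabla b\|_3$, and put $m(y,\varrho):=\|\nabla b\|_{L^3(\BB(y,\varrho))}$. At points where $\sum_jm(y,2^{-j})<\infty$, define $b(y)$ as the limit of its averages. These are Lebesgue points, so this represents the trace, and $|b(y)|=1$ if $y\in\overline\Omega$. At all other points let $b$ be a fixed unit vector. They form a $\nu$-null set by \eqref{eq:fubini} below.

Rescale to $t=1$ again. Let $s:=\min\{1,\dist(x,\partial\Omega)\}$ in case (D) and $s:=1$ in case (N). There is $\beta>0$ such that for all $y$ and $\varrho$
\begin{equation}\label{eq:frostman}
\nu(\BB(y,\varrho))\lesssim\varrho/s,\qquad\nu(\{z:|z-x|\ge\varrho\})\lesssim(s/\varrho)^\beta e^{-c\varrho}.
\end{equation}
Indeed, $\nu$ has a bounded density in $\Omega$. Brownian motion started at $x$ hits a ball of radius $2\varrho$ centred on $\partial\Omega$ with probability at most $2\varrho/\dist(x,\partial\Omega)$. This gives the first bound. The second follows from \eqref{eq:tail} if $s=1$. If $s<1$, the exterior cone condition implies that the motion reaches distance $\varrho$ before leaving $\Omega$ with probability $\lesssim(s/\varrho)^{2\beta}$. We take the geometric mean of this bound and \eqref{eq:tail}.

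Let $\xi$ be the average of $b$ over $\BB(x,s)$. Let $E_0:=\BB(x,s)$ and $E_k:=\BB(x,2^ks)\setminus\BB(x,2^{k-1}s)$ for $k\ge1$. Poincar\'e's inequality along chains of balls gives, for $y\in E_k$,
\[
|b(y)-\xi|\lesssim\sum_{j\ge0}m(y,2^{-j}s)+(k+1)\,m(x,2^{k+1}s).
\]
By Fubini's theorem and \eqref{eq:frostman},
\begin{equation}\label{eq:fubini}
\int_{E_k}m(y,2^{-j}s)^3\,d\nu(y)\lesssim2^{-j}m(x,2^{k+1}s)^3 .
\end{equation}
Thus $\|b-\xi\|_{L^3(E_k,\nu)}\lesssim(k+1)m(x,2^{k+1}s)$. H\"older's inequality and \eqref{eq:frostman} lead to
\begin{equation}\label{eq:W13}
\begin{aligned}
\|b-\xi\|_{L^2(\nu)}&\lesssim\sum_{k\ge0}(k+1)2^{-k\beta/6}e^{-c2^ks}m(x,2^{k+1}s)\\
&\lesssim\sum_Qe^{-c'\dist(x,Q)}\|\nabla b\|_{L^3(Q)} .
\end{aligned}
\end{equation}
In addition, $|b(x)-\xi|\lesssim\int_{\BB(x,1)}|\nabla b(z)||x-z|^{-2}dz$. By Young's inequality this function of $x$ has $L^4(Q)$-norm $\lesssim\|\nabla b\|_{L^3(3Q)}$. Inserting both estimates into \eqref{eq:variance} and scaling back, we obtain
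\[
\langle b\rangle_T^4\lesssim\sup_{r^2\le T_*}\sum_Q\|\nabla b\|_{L^3(rQ)}^4 .
\]
Part (c) follows as in \eqref{eq:var}. \qed

\section{Proof of Theorem~\ref{thm:lip}}\label{sec:lip}

\subsection{Continuity in $L^3_\sigma\times W^{1,3}$}

By Theorem~\ref{thm:data}(c), we may assume that $\kappa$ is as small as needed in terms of $\Omega$. We first note that
\begin{equation}\label{eq:d0}
d_0\in BC([0,\infty);W^{1,3}),\qquad\|\nabla d_0(t)\|_3\lesssim\|\nabla b\|_3 .
\end{equation}
In case (N) this follows from Proposition~\ref{prop:known}(b). In case (D) it follows in the same way from
\[
P_tb=b_\circ+e^{-tB}(b-b_\circ),
\]
where $b_\circ$ is given by Proposition~\ref{prop:known}(d). This formula is clear for smooth maps $b$. It extends by density, because \eqref{eq:W13} does not use $|b|=1$ and shows that $b\mapsto P_tb(x)$ is continuous on $W^{1,3}$.

Next we use Hedberg's argument \cite{Hed}. Let $\phi\in L^\infty\cap\dom(B_{3/2})$ and $\phi^*:=\sup_{s>0}\frac1s\int_0^se^{-\tau B}|B\phi|\,d\tau$. Then
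\[
|B^{1/2}\phi|\lesssim\int_0^\infty|\phi-e^{-sB}\phi|\frac{ds}{s^{3/2}}\le\int_0^\infty\min\{2\|\phi\|_\infty,s\phi^*\}\frac{ds}{s^{3/2}}\lesssim(\|\phi\|_\infty\phi^*)^{1/2}.
\]
The maximal ergodic theorem gives $\|\phi^*\|_{3/2}\lesssim\|B\phi\|_{3/2}$. With Proposition~\ref{prop:known}(b) we arrive at the dilation invariant estimate
\begin{equation}\label{eq:GN}
\|\nabla\phi\|_3^2\lesssim\|\phi\|_\infty\|B\phi\|_{3/2}.
\end{equation}
Also $\|\nabla Rh\|_3\lesssim\|B^{1/2}Rh\|_{H^1}\lesssim\|h\|_2$ on every window. We apply these two bounds to \eqref{eq:split}. Since $BR$ has norm at most two on $L^{3/2}$,
\[
\|\nabla w_{j+1}(t)\|_3\le C\kappa\big(\|\nabla d_0(t)\|_3+\|\nabla w_j(t)\|_3\big)+C\kappa^2 .
\]
By induction, \eqref{eq:d0}, and lower semicontinuity, and by \eqref{eq:L2} for the velocity,
\begin{equation}\label{eq:L3}
\|\nabla w(t)\|_3\lesssim\kappa(\|\nabla b\|_3+\kappa),\qquad\|u(t)-u_0(t)\|_3\lesssim\kappa^2 .
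\end{equation}

Now consider time differences, with step $\tau$, of \eqref{eq:split} for the limit $w$. Those of the first term are $O(\tau^{1/4})$ in $L^\infty$, and their images under $B$ are bounded in $L^{3/2}$. By \eqref{eq:GN}, $\nabla w$ is continuous in $L^3$ for $t>0$. The same holds for $u$ by \eqref{eq:L2}. The iterates do not depend on $T$, so \eqref{eq:L3} holds on $(0,T')$ with $\kappa=\langle a\rangle_{T'}+\langle b\rangle_{T'}$. This tends to zero with $T'$, which gives continuity at $t=0$.

Finally, $f(u,d)$ and $-\dv(u\otimes u+[\nabla d]^\top\nabla d)$ agree on $C^\infty_{c,\sigma}(\Omega)$. Both are continuous on its closure in $W^{1,3}$, which contains $e^{-tA}C^\infty_{c,\sigma}(\Omega)$ by \cite[Prop.~2.3]{CHT}. So \eqref{eq:mildCHT} holds, and (a) is proved.

\subsection{Uniqueness}

We adapt the maximal regularity method that Monniaux \cite{Mon02} used for the Navier--Stokes equations. Since $W^{1,3}$ does not embed into $L^\infty$, we work slightly below the exponent three. Fix $p<3$ so close to $3$ that $q$, given by $\frac1q=\frac1p+\frac13$, lies in the range of Proposition~\ref{prop:known}.

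Let $(u,d)$ and $(\tilde u,\tilde d)$ be two solutions on a compact interval $[0,T']$. Their differences are $v=-\cS_A\dv F$ and $w=\cS_BG$, where $F,G\in L^\infty(0,T';L^{3/2})$ satisfy
\[
|F|+|G|\lesssim Z(|v|+|\nabla w|)+Z^2|w|,\qquad Z:=|u|+|\tilde u|+|\nabla d|+|\nabla\tilde d| .
\]
For $\tau\le\min\{1,T'\}$ let $\Theta:=\||F|+|G|\|_{L^2(0,\tau;L^q)}<\infty$.

We have $W^{1,q}\subset L^p$. By Proposition~\ref{prop:known}(b), applied to $B^{1/2}w$ and then to $w$, also $\dom(B_q)\subset W^{1,p}$. Hence that proposition and Young's inequality give
\begin{align*}
\|v\|_{L^2(0,\tau;L^p)}+\|w\|_{L^2(0,\tau;W^{1,p})}&\lesssim\Theta,\\
\|v\|_{L^2(0,\tau;L^q)}+\|w\|_{L^2(0,\tau;W^{1,q})}&\lesssim\tau^{1/2}\Theta .
\end{align*}
Let $0<\gamma<1$. Since $Z\in C([0,T'];L^3)$, there is $\Lambda\ge1$ with $\|Z1_{\{Z>\Lambda\}}\|_3\le\gamma$ on $[0,T']$. H\"older's inequality and the embedding $W^{1,p}\subset L^{3p/(3-p)}$ yield
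\[
\Theta\le C(\gamma+\Lambda^2\tau^{1/2})\,\Theta .
\]
Choosing first $\gamma$ and then $\tau$ small, we get $\Theta=0$. So the solutions agree on $[0,\tau]$. The same $\tau$ works from any later starting time, and finitely many steps cover $[0,T']$. \qed

\section{Concluding remarks}\label{sec:concl}

It is natural to ask whether the regularity in Theorem~\ref{thm:lip}(a) persists on every domain. It does not. Consider the unit ball with Lebesgue's spine removed,
\[
\Omega:=\BB(0,1)\setminus\Sigma,\qquad\Sigma:=\{0\}\cup\{(x',x_3):x_3>0,\ |x'|\le e^{-1/x_3}\}.
\]

\begin{proposition}\label{prop:spine}
Let $0\le\phi\in C_c^\infty(\Omega)$ with $\phi\not\equiv0$. Let $a=0$ and $b=(\cos\alpha\phi,\sin\alpha\phi,0)$. For all small $\alpha>0$, the global solution of the Dirichlet problem given by Theorem~\ref{thm:main} satisfies $\nabla d(1)\notin L^3(\Omega)$.
\end{proposition}

\begin{proof}
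Theorem~\ref{thm:data} gives $\kappa\lesssim\alpha$, with a constant depending on $\phi$. Let $\psi$ be the second component of $d(1)$. By Theorem~\ref{thm:main}(a) and (d),
\[
\psi\in H^1_0(\Omega),\qquad\psi\ge\tfrac\alpha2\,y-C\alpha^2,\qquad\text{where } y:=e^{-B}\phi .
\]
We have $y(x)=\mathbb E_x[\phi(X_1);\zeta'>1]$, where $\zeta'$ is the first \emph{positive} time at which $X$ is outside $\Omega$. This formula defines a finely continuous function on $\R^3$. The origin is an irregular boundary point and $\Omega$ is connected, so $y(0)>0$. Fine neighbourhoods have Lebesgue density one. We refer to \cite{Doob} for these facts. Hence, for small $\alpha$, we have $\psi\ge\alpha y(0)/8$ on a set of density one at the origin.

Suppose that $\nabla\psi\in L^3(\Omega)$. Then the zero extension of $\psi$ lies in $W^{1,3}(\R^3)$ and vanishes on $\Sigma$. Apply Morrey's inequality on the horizontal sections of the cylinder $Z_r:=\{|x'|<r,\ 0<x_3<r\}$, each of which meets $\Sigma$ in a disc. This gives
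\[
r^{-3}\int_{Z_r}|\psi|^3\lesssim\int_{Z_r}|\nabla\psi|^3\to0\qquad(r\to0),
\]
a contradiction.
\end{proof}

Some questions remain open. In the Neumann case we have not removed the assumption $H^1(\Omega)\subset L^6(\Omega)$. It enters through \eqref{eq:gauss} and the inclusion $L^2\subset K$. On a general open set we do not claim solvability for all data in $L^3_\sigma\times W^{1,3}$, and uniqueness is proved only in the class of Theorem~\ref{thm:main}(b). Our classes are also smaller than the class $BMO^{-1}\times BMO$ that is available in the whole space \cite{Wang}.

Finally, the norm of $\UU$ controls $t^{1/8}\|u(t)\|_4$. This is the counterpart of the class $L^8(0,T;L^4)$, in which Farwig and Sohr \cite{FS} solve the Navier--Stokes equations on general domains. Our condition on $a$ also involves local norms of $\nabla e^{-tA}a$, which we need to make $(u\cdot\nabla)d$ square integrable. No improvement of their result for a constant director is claimed.

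\end{document}
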